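\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
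\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Pointless K3 surfaces with good reduction]{General K3 surfaces with everywhere good reduction that violate the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a K3 surface can fail the Hasse principle although it has no place of bad reduction and its ground field has no real place. In every degree divisible by $4$ there are such surfaces of geometric Picard rank $1$, and they are Zariski dense in moduli. The obstruction is given by a transcendental Brauer class of order two. Its local invariants are constant, and their sum is the cube of an unramified quadratic character in the \'etale cohomology of a ring of integers. The surfaces are deformations of twisted double covers of Enriques surfaces.
\end{abstract}

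\maketitle

%****************************************************************************
\section{Introduction}

Let $X$ be a K3 surface over a number field $K$, with a point over every completion $K_v$. A class $\alpha \in \Br(X)$ gives a \defi{Brauer-Manin obstruction} to the Hasse principle if
\[
\sum_v \inv_v \alpha(P_v) \neq 0 \qquad\text{for all } (P_v) \in \prod_v X(K_v).
\]
The reciprocity law then forces $X(K)$ to be empty. The class $\alpha$ is \defi{transcendental} if it remains nonzero on the geometric surface $\overline{X}$. When $\Pic(\overline X) \cong \bZ$, every class that does not come from $\Br(K)$ is transcendental.

Hassett and V\'arilly-Alvarado~\cite{HVA} found the first transcendental obstruction on a surface, a K3 surface over $\bQ$ of degree $2$ and geometric Picard rank $1$. The nonzero invariant in their example sits at the real place. Berg and V\'arilly-Alvarado~\cite{BVA} later obtained an obstruction of order $3$, again over $\bQ$. Bad reduction is unavoidable over $\bQ$, since there is no K3 surface over $\bZ$~\cite{Abrashkin,Fontaine}.

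Places of good reduction have been studied mainly in connection with weak approximation. Colliot-Th\'el\`ene and Skorobogatov~\cite{CTS} showed that a Brauer class on a K3 surface has constant invariant at every good place prime to its order. Bright and Newton~\cite{BN} showed that this can fail at good places dividing the order. These results describe how the invariants vary. They do not determine the sum of the constants, and that sum decides whether the Hasse principle is obstructed. So suppose that $X$ has no bad places and $K$ has no real ones. Can $X$ still violate the Hasse principle? We show that it can, even when $X$ is general.

\begin{theorem}
\label{thm: main}
There is a totally imaginary number field $k$ with the following property. For every $m \geq 1$ there exist an extension $K/k$ of odd degree and a smooth projective scheme $\calX$ over the full ring of integers $\calO_K$, all of whose fibers are K3 surfaces, such that the generic fiber $X$ satisfies:
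\begin{enumerate}
\item $\Pic(\overline X) = \bZ H$, with $H^2 = 4m$;
\item $X(K_v) \neq \emptyset$ for every place $v$ of $K$;
\item there is a transcendental class $\alpha \in \Br(X)$ of order $2$ whose invariant is constant on each $X(K_v)$, and these constants add up to $1/2$.
\end{enumerate}
The surface $X$ has no closed point of odd degree. For each $m$, the surfaces obtained in this way are Zariski dense in the moduli space of polarized K3 surfaces of degree $4m$.
\end{theorem}

For $m = 1$ these are smooth quartic surfaces. We know of no earlier example of a simply connected variety over a totally imaginary field that has everywhere good reduction and violates the Hasse principle.

\begin{remark}
\label{rem: idea}
The obstruction has a topological flavor. In \'etale cohomology $\Spec \calO_k$ behaves like a closed $3$-manifold, and an unramified quadratic character $a \in H^1(\calO_k,\bZ/2)$ may have $a^3 \neq 0$. On a complex Enriques surface, the class $\psi$ of the K3 cover has $\psi^3 = 0$. If this relation holds for an Enriques surface over $\calO_k$, then no section pulls $\psi$ back to $a$. The twist by $a$ of the K3 cover therefore has no rational point.

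The class $a^3$ is the simplest of Kim's arithmetic Chern-Simons invariants~\cite{Kim}. Its value is computed in~\cite{BCGKPT} and~\cite{AC}.
\end{remark}

\begin{remarks}
Three further steps lead from this observation to Theorem~\ref{thm: main}.
\begin{enumerate}
\item The relation $\psi^3 = 0$ must be established over a ring of integers, including the primes above $2$. It holds near each such prime after a base change, but the trivializations at different primes need not agree. We make them agree using theorems of Minkowski and Moret-Bailly (Theorem~\ref{thm: integral vanishing}).
\item A K3 cover of an Enriques surface has Picard rank at least $10$. The vanishing of $a^3$ on the twisted cover does not refer to the involution, however. By a theorem of Gabber it persists over an \'etale neighborhood of the corresponding $\calO_k$-point of the Hilbert scheme.
\item This neighborhood has many integral points of odd degree, and $a^3$ survives extensions of odd degree. Lemma~\ref{lem: odd points} is an integral form of Colliot-Th\'el\`ene's argument that fields with pro-$p$ absolute Galois group are large~\cite{CT}.
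\end{enumerate}
\end{remarks}

\begin{remark}
We do not settle the main open question in this area, Skorobogatov's conjecture that the Brauer-Manin obstruction is the only one on K3 surfaces~\cite{Skorobogatov}, nor its analogue for zero-cycles (see~\cite{CTSS} for recent conditional results on other surfaces). Our construction does not cover degrees congruent to $2$ modulo $4$, and the fields $k$ and $K$ are not explicit.
\end{remark}

\subsection*{Outline of the paper}
In~\S\ref{s: cubes} we recall the formula for $a^3$ and produce characters for which it is nonzero. In~\S\ref{s: Enriques} we construct an Enriques surface over a ring of integers on which $\psi^3 = 0$. In~\S\ref{s: local invariants} we show that a class in $H^3(\calO_K,\bZ/2)$ that dies on a proper $\calO_K$-scheme yields a Brauer class with known local invariants. In~\S\ref{s: examples} we twist, deform, and prove Theorem~\ref{thm: main}.

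Cohomology is \'etale unless the coefficients are coherent, and we write $H^i(R,-)$ for $H^i(\Spec R,-)$. The map of \'etale sheaves $\bZ/2 \to \bG_m$ sending $1$ to $-1$ is denoted by $\iota$.

%****************************************************************************
\section{Cubes of unramified characters}
\label{s: cubes}

Let $k$ be a totally imaginary number field. For a finite place $v$, write $\calO_v^h$ and $k_v^h$ for the henselizations, and $\calO_v$ and $k_v$ for the completions. For an \'etale sheaf $M$ on $\Spec\calO_k$, excision gives maps
\[
\partial_v\colon H^i(k_v^h,M) \to H^{i+1}_v(\calO_k,M) \to H^{i+1}(\calO_k,M).
\]
We have $\Br(k_v^h) = \Br(k_v)$. By class field theory there is an isomorphism
\begin{equation}
\label{eq: inv}
\inv\colon H^3(\calO_k,\bG_m) \xrightarrow{\ \sim\ } \bQ/\bZ, \qquad \inv\circ\,\partial_v = \inv_v \ \text{ for all } v;
\end{equation}
see~\cite{Mazur}. The next formula is known~\cite{BCGKPT,AC}, and we include its short proof.

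\begin{lemma}
\label{lem: cube}
Let $L = k(\sqrt u)$ be an everywhere unramified quadratic extension, with class $a \in H^1(\calO_k,\bZ/2)$, and write $(u) = \aaa^2$. Then $\inv\iota(a^3) = 1/2$ if the Artin symbol of $\aaa$ in $\Gal(L/k)$ is nontrivial, and $\inv\iota(a^3) = 0$ otherwise.
\end{lemma}

\begin{proof}
The integral Bockstein $\delta a \in H^2(\calO_k,\bZ)$ reduces to $a^2$ modulo $2$. Hence $\iota(a^3) = \delta a \cup \iota(a)$. The element $\iota(a) \in \Pic(\calO_k)$ is represented by the module of anti-invariants in $\calO_L$, which is $\aaa^{-1}\sqrt u$.

Up to sign, the class of a prime $v$ in $\Pic(\calO_k)$ is $\partial_v(\pi_v)$, where $\pi_v$ is a uniformizer. Its product with $\delta a$ is $\partial_v(\delta a \cup \pi_v)$, and $\delta a\cup\pi_v$ is the class of the quaternion algebra $(u,\pi_v)$. This algebra has invariant $1/2$ exactly when $v$ is inert in $L$. Now factor $\aaa$ into primes and use~\eqref{eq: inv}.
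\end{proof}

\begin{lemma}
\label{lem: genus}
Let $k_1$ be a totally imaginary number field. There are a quadratic extension $k/k_1$ and a class $a \in H^1(\calO_k,\bZ/2)$ such that
\[
\inv\iota\big(a^3|_{\calO_K}\big) = 1/2
\]
for every extension $K/k$ of odd degree.
\end{lemma}

\begin{proof}
Every ray class of $k_1$ contains a prime. We may therefore choose $u_1,u_2 \in \calO_{k_1}$, congruent to $1$ modulo $8$ and generating distinct prime ideals, such that $u_2$ is not a square modulo $u_1$. Put
\[
k = k_1(\sqrt{u_1u_2}), \qquad L = k(\sqrt{u_1}) = k(\sqrt{u_2}).
\]
The two descriptions of $L$ show that $L/k$ is unramified away from $u_1$ and also away from $u_2$, hence everywhere. In $k$ we have $(u_1) = \pp^2$, where $\pp$ has the same residue field as $(u_1)$. So $\pp$ is inert in $L$.

The Artin symbol of $\pp\calO_K$ in $\Gal(LK/K)$ equals that of its norm $\pp^{[K:k]}$ in $\Gal(L/k)$. It is nontrivial when $[K:k]$ is odd, and Lemma~\ref{lem: cube} applies.
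\end{proof}

%****************************************************************************
\section{Unramified double covers}
\label{s: Enriques}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{A family over $\bZ$}

We use Horikawa's model of Enriques surfaces~\cite{Horikawa}, written so that it also works in characteristic $2$. Let $W = \bP^1\times\bP^1$ over $\bZ$, with coordinates $(s_0:s_1)$ and $(t_0:t_1)$. Let $\tau$ be the involution that exchanges $s_0$ with $s_1$ and $t_0$ with $t_1$. Since $\tau$ permutes monomials, the formation of $\tau$-invariant forms commutes with base change.

Given invariant forms $h$ and $F$ of bidegrees $(2,2)$ and $(4,4)$, consider the double cover
\begin{equation}
\label{eq: double cover}
w^2 + hw = F
\end{equation}
of $W$, inside the total space of $\calO(2,2)$. It carries the involution
\[
\sigma(x,w) = \big(\tau x,\,-h(x)-w\big).
\]
In the affine space over $\bZ$ of pairs $(h,F)$, let $\calS$ be the open subscheme where \eqref{eq: double cover} is smooth and $h^2+4F$ vanishes at no fixed point of $\tau$. Let $\calV \to \calS$ be the universal double cover. Its fibers have trivial canonical bundle and $H^1(\calO) = 0$, so they are K3 surfaces.

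The fixed points of $\tau$ are the points $\big((1:\pm1),(1:\pm1)\big)$, and $\tau$ acts trivially on the fiber of $\calO(2,2)$ at each of them. There $\sigma$ exchanges the two distinct roots of~\eqref{eq: double cover}. Hence $\sigma$ acts freely on $\calV$. The quotient
\[
g\colon \calY = \calV/\sigma \to \calS
\]
is a smooth projective family of Enriques surfaces, and $\calV \to \calY$ is an \'etale double cover. We write $\psi \in H^1(\calY,\bZ/2)$ for its class.

\begin{lemma}
\label{lem: surjective}
The morphism $\calS \to \Spec\bZ$ is surjective.
\end{lemma}

\begin{proof}
Work over an algebraically closed field. The pair $(s_0s_1t_0t_1,0)$ shows that, for general $(h,F)$, the form $h^2+4F$ is nonzero at the fixed points. The cover is then \'etale over these points.

Let $x \in W$ be a point that is not fixed. We claim that the invariant forms of bidegree $(2,2)$ generate the $1$-jets at $x$.

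In characteristic $\neq 2$, choose affine coordinates with $\tau(s,t) = (-s,-t)$. The invariant forms are spanned by $1, s^2, st, t^2, s^2t^2$. By symmetry we may assume that $s(x) \neq 0,\infty$ and $t(x) \neq \infty$. Then $1$, $s^2$ and $st$ suffice.

In characteristic $2$, choose affine coordinates with $\tau(s,t) = (s+1,t+1)$. We may assume that $s(x) \neq \infty$. If $t(x) \neq \infty$, use $1$, $s^2+s$ and $s+t$. If $t(x) = \infty$, use $t^2+t$, $(s^2+s)(t^2+t)$ and $s+t$. This proves the claim. The same statement follows in bidegree $(4,4)$, on multiplying by an invariant form that is nonzero at $x$.

The surface~\eqref{eq: double cover} is singular at $(x,w)$ if and only if
\[
2w + h(x) = 0, \qquad F(x) = w^2 + h(x)w, \qquad dF(x) = w\,dh(x).
\]
By the claim these are four independent affine conditions on $(h,F)$. The points $(x,w)$ form a threefold, so the surface is smooth for general $(h,F)$.
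\end{proof}

\begin{lemma}
\label{lem: fibers}
Let $Y$ be a geometric fiber of $g$. Then $H^1(Y,\bZ/2) \cong \bZ/2$, generated by $\psi$, and $\psi^3 = 0$ in $H^3(Y,\bZ/2)$.
\end{lemma}

\begin{proof}
The first statement holds because K3 surfaces are simply connected.

In characteristic $2$, the group $H^3(Y,\bZ/2)$ is zero. This follows from the Artin-Schreier sequence, since Frobenius minus the identity is surjective on $H^2(Y,\calO_Y)$ and $H^3(Y,\calO_Y) = 0$.

In other characteristics, Poincar\'e duality reduces us to showing that $\psi^4 = 0$. Let $\calL$ be the $2$-torsion line bundle defined by $\psi$. The class $\psi^2$ is the Bockstein of $\psi$. Since $\bZ/4 \cong \mu_4$, it equals $c_1(\calL)$ modulo $2$. Thus $\psi^4$ is the reduction of the intersection number $(\calL\cdot\calL) = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{A fiber with small Galois image}

\begin{lemma}
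\label{lem: unipotent}
There is a fiber $Y$ of $g$ over a point of $\calS(\bQ)$ such that $\Gal(\overline\bQ/\bQ)$ acts on $H^2(\overline Y,\bZ/2)$ through a $2$-group.
\end{lemma}

\begin{proof}
Use affine coordinates over $\bQ$ with $\tau(s,t) = (-s,-t)$, and take the surface
\[
V:\quad w^2 = s^4t^4 + s^4 + t^4 + 2.
\]
Put $(y,z) = (s^4,t^4)$. In the $(y,z)$-quadric $\bP^1\times\bP^1$, consider the four lines $y = 0,\infty$ and $z = 0,\infty$, and the smooth curve $yz+y+z+2 = 0$. These five copies of $\bP^1_\bQ$ form a normal crossing divisor whose singular points are rational. It follows that the branch curve of $V \to W$ is smooth and avoids the fixed points of $\tau$. So $V$ defines a point of $\calS(\bQ)$.

Over $\bQ(i)$, the surface $V$ is a Kummer cover of the $(y,z)$-quadric, branched along this divisor. Its group $\Gamma = \mu_4\times\mu_4\times\mu_2$ contains $\sigma$. Let $q\colon Y = V/\sigma \to \bP^1\times\bP^1$ be the induced finite map.

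Stratify the quadric by the five curves and their intersections. The reduced preimage in $Y$ of each stratum is a torsor under a quotient of the $2$-group $\Gamma$. On each stratum, therefore, $q_*(\bZ/2)$ is a successive extension of constant sheaves over $\bQ(i)$. The compactly supported mod $2$ cohomology of each stratum is built from the cohomology of $\bP^1\times\bP^1$, of $\bP^1$ and of rational points, so its Galois composition factors are trivial. Hence $\Gal(\overline\bQ/\bQ(i))$ acts unipotently on $H^2(\overline Y,\bZ/2)$, and the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Vanishing over a ring of integers}

We need the following case of Moret-Bailly's theorem on integral points.

\begin{theorem}[{\cite[Th\'eor\`eme~1.3]{MB}}]
\label{thm: MB}
Let $N$ be an irreducible, separated, smooth scheme of finite type over $\bZ[1/2]$. Assume that $N$ surjects onto $\Spec\bZ[1/2]$ and that $N_\bQ$ is geometrically irreducible. Let $E/\bQ_2$ be a finite Galois extension, and let $\Omega \subset N(E)$ be nonempty, open and Galois stable. Then there are a number field $k_0$ and a point $n \in N(\calO_{k_0}[1/2])$ such that every embedding $k_0 \to \overline\bQ_2$ has image in $E$ and carries $n$ into $\Omega$.
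\end{theorem}

\begin{theorem}
\label{thm: integral vanishing}
There are a number field $k_1$ and a point $p \in \calS(\calO_{k_1})$ such that $\psi^3 = 0$ in $H^3(\calY_p,\bZ/2)$, where $\calY_p = \calY\times_{\calS}\Spec\calO_{k_1}$.
\end{theorem}

\begin{proof}
Write $R^j = R^jg_*(\bZ/2)$. These sheaves commute with base change because $g$ is proper. By Lemma~\ref{lem: fibers}, $R^0$ and $R^1$ are the constant sheaf $\bZ/2$, and $\psi^3$ maps to zero in $H^0(\calS,R^3)$. The Leray spectral sequence thus assigns to $\psi^3$ a class in $H^1(\calS,R^2)$. Let $\calN$ be the corresponding $R^2$-torsor. We look for an integral point of $\calS$ over which $\calN$ is trivial.

\medskip
\noindent{\bf Step 1: A component of the torsor.}
Over $\calS[1/2]$ the sheaf $R^2$ is finite and locally constant, so there $\calN$ is represented by a finite \'etale cover. By Lemma~\ref{lem: surjective}, there is a connected affine scheme $T$, \'etale over $\calS$ and with a point of characteristic $2$, over which $\calN$ has a section. Being smooth over $\bZ$, the scheme $T$ is integral. The section therefore maps $T[1/2]$ to a single connected component $N$ of the finite \'etale cover.

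We claim that $N_\bQ$ is geometrically irreducible. Let $F$ be the algebraic closure of $\bQ$ in the function field of $N$, and suppose that $F \neq \bQ$. The field $F$ embeds in the residue field of any point of $N$ above the rational point of Lemma~\ref{lem: unipotent}. The Galois group acts on the fiber of $\calN$ over that point through an extension of a $2$-group by a group of translations, hence through a $2$-group. So $F$ lies in a Galois $2$-extension of $\bQ$, and it contains a quadratic field $F'$.

Since $N$ and $T$ are normal and integral, both map flatly to $\Spec\calO_{F'}$. They are smooth over $\bZ$, so every prime of $F'$ in the image of either map is unramified over $\bQ$. But $N \sqcup T$ surjects onto $\Spec\bZ$, by Lemma~\ref{lem: surjective}. The quadratic field $F'$ is then unramified at every prime. This contradicts Minkowski's theorem and proves the claim.

\medskip
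\noindent{\bf Step 2: An integral point.}
Choose a finite unramified extension $E/\bQ_2$ with $T(\calO_E) \neq \emptyset$, and let $\Omega$ be the image of $T(\calO_E)$ in $N(E)$. This set is Galois stable, and it is open because $T[1/2] \to N$ is \'etale. Theorem~\ref{thm: MB} provides a field $k_0$ and a point $n \in N(\calO_{k_0}[1/2])$.

Enlarge $k_0$ so that all its $2$-adic completions contain $E$. For each $v \mid 2$, the point $n$ then comes from a point of $T(\calO_v)$. In particular the image of $n$ in $\calS$ extends to a point $p \in \calS(\calO_{k_0})$.

The torsor $p^*\calN$ has a section over $\calO_{k_0}[1/2]$, and for each $v \mid 2$ it has a section over $\calO_v$ that agrees with the first over the fraction field of $\calO_v$. An \'etale sheaf on $\Spec\calO_{k_0}$ has the same sections over $\calO_v$ as over $\calO_v^h$, and likewise for their fraction fields. These sections therefore glue (see~\cite[II.3]{Milne}), and $p^*\calN$ is trivial.

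\medskip
\noindent{\bf Step 3: The remaining terms.}
Let $\overline\bZ$ be the ring of all algebraic integers. It is normal with algebraically closed fraction field, so its \'etale and Zariski cohomology agree. Hence $H^i(\overline\bZ,\bZ/2) = 0$ for $i > 0$.

In the Leray spectral sequence for $\calY_p \otimes \overline\bZ$, the terms $H^2(\overline\bZ,R^1)$ and $H^3(\overline\bZ,R^0)$ thus vanish. The class $\psi^3$ has trivial image in $H^0(\overline\bZ,R^3)$, and by Step~2 also in $H^1(\overline\bZ,R^2)$. So $\psi^3 = 0$ on $\calY_p\otimes\overline\bZ$. By continuity of \'etale cohomology, it already vanishes over $\calO_{k_1}$ for some finite extension $k_1/k_0$.
\end{proof}

%****************************************************************************
\section{Local invariants}
\label{s: local invariants}

A nonzero class in $H^3(\calO_K,\bZ/2)$ cannot die on an $\calO_K$-scheme that has a section. We now express this obstruction through the Brauer group of the generic fiber.

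\begin{proposition}
\label{prop: invariants}
Let $K$ be a totally imaginary number field, and let $f\colon\calX \to \Spec\calO_K$ be smooth and projective, with generic fiber $X$. Let $c \in H^3(\calO_K,\bZ/2)$ satisfy $f^*c = 0$. Then there are classes $\alpha \in \Br(X)[2]$ and $\beta_v \in \Br(K_v)[2]$, with $\beta_v = 0$ for almost all $v$, such that:
\begin{enumerate}
\item for every finite extension $K'/K_v$ and every $P \in X(K')$, the class $\alpha(P)$ is the restriction of $\beta_v$ to $K'$;
\item $\sum_v \inv_v\beta_v = \inv\iota(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All coefficients are $\bZ/2$ until we apply $\iota$. The field $K$ has cohomological dimension $2$, so $c$ vanishes on a dense open set $U \subset \Spec\calO_K$. Let $\Sigma$ be its complement. Then $c$ is the image of an element $(c_v)$ of $\bigoplus_{v\in\Sigma} H^3_v(\calO_K)$. Since $H^3(\calO_v^h) = H^3(\bF_v) = 0$, each $c_v$ is the boundary of a class $b_v \in H^2(K_v^h)$.

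Consider the exact sequence
\[
H^2(\calX_U) \to \bigoplus_{v\in\Sigma} H^3_{f^{-1}(v)}(\calX) \to H^3(\calX).
\]
The element $(f^*c_v)$ maps to $f^*c = 0$, so it is the boundary of some $x \in H^2(\calX_U)$. By excision, for each $v \in \Sigma$ the class $x - f^*b_v$ on $X\otimes K_v^h$ has zero boundary. It therefore extends to $\calX\otimes\calO_v^h$.

Put $\alpha = \iota(x)|_X$. Put $\beta_v = \iota(b_v)$ for $v\in\Sigma$, and $\beta_v = 0$ otherwise. For every finite $v$, the class $\alpha - \beta_v$ extends to $\Br(\calX\otimes\calO_v)$. A point $P \in X(K')$ extends to an $\calO_{K'}$-point of $\calX$, and $\Br(\calO_{K'}) = 0$. This proves (1) at the finite places, and at the complex places there is nothing to prove. Finally $\iota(c) = \sum_v \partial_v\beta_v$, so (2) follows from~\eqref{eq: inv}.
\end{proof}

\begin{remark}
Subtracting a class of $\Br(K)$ from $\alpha$, we may arrange that $\beta_v = 0$ outside a single finite place chosen at will. No particular place is responsible for the obstruction.
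\end{remark}

%****************************************************************************
\section{The examples}
\label{s: examples}

Fix $k_1$ and $p$ as in Theorem~\ref{thm: integral vanishing}. The conclusion of that theorem survives any extension of $k_1$, so we may assume that $k_1$ contains the roots of unity of order $29\cdot 31$. Then $k_1$ is totally imaginary, and all its residue fields have at least $30$ elements. Take $k$ and $a$ from Lemma~\ref{lem: genus}, and put
\[
c = a^3 \in H^3(\calO_k,\bZ/2).
\]
From now on we regard $\calV_p$ and $\calY_p$ as schemes over $\calO_k$, and we fix $m \geq 1$.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{An unramified twist}

Let $\calX_0 \to \calY_p$ be the \'etale double cover with class $\psi + a$. It is the twist of $\calV_p$ by $a$ through the involution $\sigma$. So $\calX_0$ is smooth and projective over $\calO_k$, and its fibers are K3 surfaces. A double cover kills its own class, so $a = \psi$ on $\calX_0$. By Theorem~\ref{thm: integral vanishing},
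\begin{equation}
\label{eq: dies}
c = \psi^3 = 0 \quad\text{in } H^3(\calX_0,\bZ/2).
\end{equation}

The line bundle $\calO(1,m)$ on $W$ is $\tau$-equivariant. Its pullback to $\calV_p$ therefore twists to an ample line bundle $\calL_m$ on $\calX_0$, of self-intersection $4m$ on each fiber.

This class is primitive on the geometric generic fiber. Indeed, a line bundle having $\calL_m$ as a power is invariant under the involution of the double cover of $W$, and can be linearized. The involution acts on it by a constant sign along the ramification curve, which is connected. After adjusting the sign, the bundle descends to $W$, where $\calO(1,m)$ is primitive.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Deformations}

Embed $\calX_0$ in a projective bundle over $\calO_k$ by the sections of a high power of $\calL_m$. Let $\overline\calH$ be the Hilbert scheme of this bundle for the Hilbert polynomial of $\calX_0$. Let $\calH \subset \overline\calH$ be the open subscheme parametrizing K3 surfaces, with universal family $\calZ \to \calH$. The scheme $\calX_0$ defines a section $e \in \calH(\calO_k)$.

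The generic fiber $\calH_k$ is smooth at $e$, and its component through $e$ dominates the moduli space of polarized K3 surfaces of degree $4m$. That space is irreducible, and its very general member has Picard rank $1$. For these facts see~\cite[Chapters~5 and~6]{Huybrechts}.

\begin{proposition}
\label{prop: neighborhood}
There are an affine scheme $\calT$, \'etale over $\calH$, and a section $t_0 \in \calT(\calO_k)$ lifting $e$, such that $c = 0$ in $H^3(\calZ\times_\calH\calT,\bZ/2)$.
\end{proposition}

\begin{proof}
We first find an affine open neighborhood of $e$ in $\calH$. The image of $e$ is closed in the projective scheme $\overline\calH$ and disjoint from $\overline\calH\setminus\calH$. Since $\Pic(\calO_k)$ is finite, a large and divisible power of an ample bundle on $\overline\calH$ has a section that vanishes on $\overline\calH\setminus\calH$ and nowhere on $e$. The locus where this section is nonzero is an affine open set $\Spec A \subset \calH$ containing $e$.

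Let $I \subset A$ be the ideal of $e$, and let $A^h$ be the henselization of $A$ along $I$. Gabber's theorem~\cite{Gabber} states that for a henselian pair $(R,J)$ and a proper $R$-scheme $Z$, restriction from $Z$ to $Z\otimes R/J$ is an isomorphism on cohomology with torsion coefficients. Thus
\[
H^3(\calZ\otimes A^h,\bZ/2) \cong H^3(\calX_0,\bZ/2),
\]
and $c$ vanishes in this group by~\eqref{eq: dies}. The ring $A^h$ is a filtered colimit of \'etale $A$-algebras $A'$ with $A'/IA' = A/I = \calO_k$. So $c$ vanishes over one of them, and we take $\calT = \Spec A'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Integral points of odd degree}

\begin{lemma}
\label{lem: odd points}
Let $C \subset \calT_k$ be a smooth, geometrically integral, locally closed curve through $t_0$. There are a dense open set $C^\circ \subset C$ and a finite morphism $\phi\colon C^\circ \to \bA^1_k$ of odd degree with the following property: every closed point $x \in C^\circ$ with $\phi(x) \in \calO_k$ extends to a point of $\calT(\calO_{k(x)})$.
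\end{lemma}

\begin{proof}
Let $\overline C$ be the smooth completion of $C$, and let $n$ be a large odd integer. By Riemann-Roch there is a function on $\overline C$ that has a pole of order exactly $n$ at $t_0$, has no other pole, and vanishes on $\overline C\setminus C$. Let $\phi_0$ be its reciprocal, and put $C^\circ = \phi_0^{-1}(\bA^1) \subset C$. Then $\phi_0\colon C^\circ \to \bA^1$ is finite of degree $n$, and $t_0$ is its only zero.

Choose generators $y_1,\dots,y_r$ of the $\calO_k$-algebra $\calO(\calT)$ that vanish on the section $t_0$. On $C^\circ$, each $y_i$ satisfies its characteristic polynomial over $k[\phi_0]$:
\[
y_i^n + c_{i1}(\phi_0)\,y_i^{n-1} + \dots + c_{in}(\phi_0) = 0.
\]
The function $y_i$ is nilpotent on the fiber over $0$, so $c_{ij}(0) = 0$ for all $i$ and $j$. Let $D$ be a positive integer that clears the denominators of all the polynomials $c_{ij}$. Then $c_{ij}(D\lambda) \in \calO_k$ for every $\lambda \in \calO_k$.

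Put $\phi = \phi_0/D$. If $\phi(x) \in \calO_k$, then every $y_i(x)$ is an algebraic integer, which is the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Picard rank 1}

We use the specialization theorem of Serre and Andr\'e in the following form; see also~\cite{MP}.

\begin{theorem}[{\cite[\S10.6]{Serre}, \cite[Th\'eor\`eme~5.2]{Andre}}]
\label{thm: specialization}
Let $Z \to B$ be a smooth projective morphism, with $B$ a smooth integral variety over a number field. There is a connected finite \'etale cover $B' \to B$ with the following property. If the fiber of $B'$ over a closed point $b$ is connected, then $Z_b$ has the same geometric Picard rank as the generic fiber.
\end{theorem}

Here $B'$ corresponds to the Frattini subgroup of the image of $\pi_1(B)$ acting on $H^2$ with $\ell$-adic coefficients.

\begin{proposition}
\label{prop: rank one}
Let $\Delta$ be a proper closed subset of the moduli space of polarized K3 surfaces of degree $4m$. There are an extension $K/k$ of odd degree and a point $t \in \calT(\calO_K)$ such that the generic fiber $X$ of $\calZ_t$ lies outside $\Delta$ and satisfies $\Pic(\overline X) = \bZ H$, with $H^2 = 4m$.
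\end{proposition}

\begin{proof}
Enlarging $\Delta$, we may assume that it is defined over $k$. Let $B$ be the connected component of the smooth locus of $\calT_k$ that contains $t_0$. It is geometrically integral and dominates the moduli space, so the generic fiber of $\calZ$ over $B$ has geometric Picard rank $1$. By Theorem~\ref{thm: specialization} and Hilbert's irreducibility theorem, there is a closed point $b \in B$, not lying over $\Delta$, whose fiber has geometric Picard rank $1$.

By Bertini's theorem there is a smooth geometrically integral curve $C \subset B$ through $t_0$ and $b$. The Picard rank cannot drop under specialization, so the generic fiber over $C$ has geometric Picard rank $1$. Only finitely many points of $C$ lie over $\Delta$.

Let $\phi\colon C^\circ \to \bA^1$ be given by Lemma~\ref{lem: odd points}, and let $C' \to C^\circ$ be given by Theorem~\ref{thm: specialization}. By Hilbert's irreducibility theorem, there are infinitely many $\lambda \in \calO_k$ over which the fiber of $C' \to \bA^1$ is the spectrum of a field. For such a $\lambda$, the fiber $\phi^{-1}(\lambda)$ is a single closed point $x$, whose residue field $K$ has odd degree $\deg\phi$ over $k$. The surface $\calZ_x$ has geometric Picard rank $1$, and $x$ extends to a point $t \in \calT(\calO_K)$. All but finitely many of these points avoid $\Delta$.
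\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thm: main}}

The field $k$ was chosen independently of $m$. Take $K$ and $t$ as in Proposition~\ref{prop: rank one}, and put $\calX = \calZ_t$. This is a smooth projective $\calO_K$-scheme whose fibers are K3 surfaces, and its generic fiber $X$ satisfies (1).

Let $v$ be a finite place of $K$, with residue field $\bF_q$. We arranged that $q \geq 30$, so the Weil bounds give
\[
\#\calX(\bF_q) \geq q^2 - 22q + 1 > 0.
\]
As $\calX$ is smooth, Hensel's lemma yields a point of $X(K_v)$. The infinite places of $K$ are complex. This proves (2).

By Proposition~\ref{prop: neighborhood}, the class $c|_{\calO_K}$ dies on $\calX$. By Lemma~\ref{lem: genus} it satisfies $\inv\iota(c|_{\calO_K}) = 1/2$. Proposition~\ref{prop: invariants} now gives a class $\alpha \in \Br(X)[2]$ with constant local invariants whose sum is $1/2$. By reciprocity, $\alpha$ does not come from $\Br(K)$. Since $H^1(K,\Pic(\overline X)) = H^1(K,\bZ) = 0$, it is transcendental. This proves (3).

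If $P$ is a closed point of $X$ of degree $d$, then Proposition~\ref{prop: invariants} shows that the invariants of $\alpha(P) \in \Br(K(P))$ add up to $d/2$ in $\bQ/\bZ$. Hence $d$ is even. Finally, the closed subset $\Delta$ was arbitrary, so our surfaces are Zariski dense in moduli.
\qed

%****************************************************************************
\end{document}
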